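\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thr}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lmm}[prp]{Lemma}
\newtheorem{defn}[prp]{Definition}
\newtheorem{rmrk}[prp]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Cyl}{\mathcal{C}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{The Dyson--Schwinger Equation Characterises\\ the Exponential Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all tempered solutions of the renormalised Dyson--Schwinger equation (integration by parts formula) of the massive Euclidean field theory with interaction $e^{\gamma\phi}$ on $\R^2$. There is exactly one solution for $\gamma<2$, and there is none for $\gamma\ge 2$. Uniqueness was previously obtained by De Vecchi, Gubinelli and Turra for small $\gamma$, among measures admitting a suitable coupling with the free field. We remove both restrictions, and we require no rate of convergence in the renormalisation. The proof converts the equation into a change of variables formula, which is then used to remove the interaction from any bounded region.
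\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

The exponential field theory was introduced by H{\o}egh-Krohn \cite{HK} and is a massive version of Liouville theory. For a mass $m>0$, a charge $\gamma>0$ and a coupling $\lambda>0$, it has the formal density
\begin{equation}\label{e:formal}
\dd\mu(\phi)\propto\exp\Big\{-\frac12\la\phi,A\phi\ra-\frac{\lambda}{\gamma}\int_{\R^2}{:}e^{\gamma\phi(x)}{:}\dd x\Big\}\prod_x\dd\phi(x),
\qquad A=\frac{m^2-\Delta}{2\pi}.
\end{equation}
A formal integration by parts in the direction of a test function $h$ gives the Dyson--Schwinger equation
\begin{equation}\label{e:formalDS}
\E\big[\partial_hF\big]=\E\Big[F\Big(\phi(Ah)+\lambda\int h(x)\,{:}e^{\gamma\phi(x)}{:}\dd x\Big)\Big].
\end{equation}
Unlike \eqref{e:formal}, this equation involves no Lebesgue measure on fields and no integral over the whole plane. It is therefore a natural candidate for a definition of the theory, provided that it has only one solution.

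The difficulty is that the Wick exponential is a limit of regularised exponentials, and the limit has to be taken under the unknown measure. The equation only says that certain expectations converge. It does not say that the regularised exponentials converge as random variables, or that $\phi$ resembles a free field at small scales.

De Vecchi, Gubinelli and Turra \cite{DGT} studied this problem among measures at finite distance from the free field in a suitable Wasserstein metric. They proved uniqueness for a range of charges strictly inside the $L^2$ regime $\gamma<\sqrt2$, whereas the theory exists for all $\gamma<2$. (In the normalisation with charge $\alpha=\sqrt{2\pi}\gamma$, these thresholds are $\alpha^2=4\pi$ and $\alpha^2=8\pi$.) In this paper we solve the problem for every $\gamma>0$, with no assumption relating the measure to the free field.

\subsection{Main results}

Fix an even function $\rho\in C_c^\infty(\R^2)$ with $\rho\ge0$ and $\int\rho=1$, and let $\rho_\eps=\eps^{-2}\rho(\cdot/\eps)$. Write $G=A^{-1}$, so that $G(x,y)=-\log|x-y|+O(1)$ near the diagonal. For a tempered distribution $\phi\in\Sch'=\Sch'(\R^2)$ set
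\[
V_\eps(x)=\exp\Big\{\gamma(\rho_\eps*\phi)(x)-\frac{\gamma^2}{2}c_\eps\Big\},\qquad
c_\eps=\la\rho_\eps,G\rho_\eps\ra,\qquad V_\eps(h)=\int hV_\eps\dd x .
\]
Let $\Cyl$ be the space of cylinder functions $F=g(\phi(f_1),\dots,\phi(f_n))$, where $f_i\in\Sch$ and $g$ is smooth and bounded together with all its derivatives. We abbreviate
\[
\delta_hF=\partial_hF-\phi(Ah)F .
\]
It will be useful to let the coupling depend on the point. An \emph{activity} is a continuous function $\ell\colon\R^2\to[0,\lambda]$, and \eqref{e:formalDS} corresponds to $\ell\equiv\lambda$.

\begin{defn}\label{d:sol}
A probability measure $\mu$ on $\Sch'$ is a \emph{solution} with activity $\ell$ if the variables $\phi(f)$, $f\in\Sch$, and $V_\eps(h)$, $h\in C_c$, are integrable, and if along some sequence $\eps\to0$,
\begin{equation}\label{e:DS}
\E[\delta_hF]=\lim_{\eps\to0}\E\big[F\,V_\eps(\ell h)\big]
\qquad\text{for all }F\in\Cyl,\ h\in C_c^\infty(\R^2).
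\end{equation}
\end{defn}

\begin{thr}\label{t:main}
Let $m>0$ and let $\ell$ be an activity.
\begin{enumerate}
\item If $0<\gamma<2$, there is exactly one solution.
\item If $\gamma\ge2$ and $\ell$ is not identically zero, there is no solution.
\end{enumerate}
\end{thr}

No symmetry of $\mu$ is assumed. The next theorem describes the solution. For $k\in\Sch$ define
\begin{equation}\label{e:T}
T_kF(\phi)=F(\phi-k)\exp\Big\{\phi(Ak)-\frac12\la k,Ak\ra\Big\}.
\end{equation}
For the free field, the Cameron--Martin formula reads $\E[T_kF]=\E[F]$.

\begin{thr}\label{t:prop}
Let $0<\gamma<2$, and let $\mu$ be the solution with activity $\ell$. There is a random Radon measure $\nu$ such that $V_\eps(h)\to\nu(h)$ in $L^1(\mu)$ as $\eps\to0$, for all $h\in C_c$. For $k\in C_c^\infty$ and measurable $F\ge0$,
\begin{equation}\label{e:cov}
\E[T_kF]=\E\Big[F\exp\Big\{-\frac1\gamma\,\nu\big(\ell(e^{\gamma k}-1)\big)\Big\}\Big].
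\end{equation}
Moreover, $\mu$ is the limit of the Dirichlet measures $\pi^D_\ell$ defined in \eqref{e:pi}, as the square $D$ increases to $\R^2$.
\end{thr}

The limit $\lim_D\pi^D_\ell$ does not involve $\rho$, so the solution does not depend on the mollifier. By uniqueness, it is then Euclidean invariant when $\ell$ is constant.

The proof has three steps. First, the right-hand side of \eqref{e:DS} is non-negative when $F$ and $h$ are. This alone implies that $\mu$ is stochastically dominated by the free field, and for $\gamma<2$ domination makes the $V_\eps(h)$ uniformly integrable. We can then integrate \eqref{e:DS} to obtain \eqref{e:cov}, for a measure $\nu$ that is not yet identified. Second, we reweight $\mu$ by $\exp\{\nu(\ell 1_D)/\gamma\}$, which formally removes the interaction from $D$. The key estimate is that the reweighted measure has finite mass (Proposition~\ref{p:mass}). It must then be a free field inside $D$, and this identifies $\nu$. Third, we show that the influence of the boundary of $D$ disappears as $D$ grows.

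\begin{rmrk}
One may also mollify the test function, replacing $V_\eps(\ell h)$ in \eqref{e:DS} by $V_\eps(\rho_\eps*(\ell h))$. The solutions are the same. Indeed, the proof of Lemma~\ref{l:shift} uses only positivity, so $\E V_\eps(x)\le1$ in either formulation, and the difference of the two expressions tends to zero in $L^1$.
\end{rmrk}

\subsection{Related probabilistic literature}

The infinite volume theory was constructed by Albeverio and H{\o}egh-Krohn \cite{AHK} for $\gamma<\sqrt2$, and uniqueness of regular Gibbs states in that regime goes back to Zegarli\'nski \cite{Z}. Correlation inequalities and lattice approximation, which we use in Appendix~\ref{s:app}, are the classical tools for such results \cite{GRS}. The Langevin dynamics on the torus was constructed for all $\gamma<2$ in \cite{HKK}. Renormalised Dyson--Schwinger equations for $\Phi^4_3$ were derived in \cite{GH}.

The closest work is \cite{DGT}, which also treats the Fokker--Planck equation for infinitesimally invariant measures. Our results concern the integration by parts formula. We make no claim about the Fokker--Planck problem, or about the different normalisation of the exponential that is used at $\gamma=2$.

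The passage from integration by parts to quasi-invariance is standard once the logarithmic derivative is a known function of the field, see \cite{Bog}. The semigroup comparison in Proposition~\ref{p:dom} is in the spirit of \cite{HP}. The view of multiplicative chaos as a measure that transforms covariantly under shifts of the field is due to Shamov \cite{Sh}. For the Schwarzian field theory, \cite{BLW} determine a measure from its change of variables formula and compute the mass of a reweighted family by differentiating in a parameter. Proposition~\ref{p:mass} uses this technique with an inequality in place of an exact identity.

\subsection{Preliminaries and notation}\label{s:prelim}

We write $\mu_0$ for the centred Gaussian measure with covariance $G$, and $\E_0$ for its expectation. The operator $G$ preserves $\Sch$ and positivity, and $\int Gf=(2\pi/m^2)\int f$. We set $G_x=G(x,\cdot)$ and $k_-=\max(-k,0)$. The operators \eqref{e:T} satisfy
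\begin{equation}\label{e:group}
T_kT_{k'}=T_{k+k'},\qquad \frac{\mathrm d}{\mathrm ds}T_{sk}F=-\delta_kT_{sk}F .
\end{equation}
For any finite measure on $\Sch'$, indicators of measurable sets can be approximated in $L^1$ by elements of $\Cyl$ with values in $[0,1]$.

For an open square $D$, let $G_D$ be the Green function of $A$ with Dirichlet boundary condition, extended by zero. Let $P^D$ be the law of the corresponding free field, and put $\sigma_D^2(y)=(G-G_D)(y,y)$ for $y\in D$. We have $0\le G_D\le G$. As $D$ increases to $\R^2$, both $\sigma_D^2(y)$ and $\int(G-G_D)(y,w)\dd w$ tend to zero.

We use the following facts about Gaussian multiplicative chaos \cite{K,Ber,Sh,BP}.
\begin{itemize}
\item[(G1)] Let $\gamma<2$. Under $\mu_0$, the variables $V_\eps(h)$, $h\in C_c$, converge in $L^1$ to $M(h)$, where $M$ is a random measure whose mean is Lebesgue measure. The same holds under $P^D$ for $h\in C_c(D)$, if $c_\eps$ is replaced by the variance $c^D_\eps(x)$ of the mollified Dirichlet field. We denote these objects by $V^D_\eps$ and $M^D$.
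\item[(G2)] Let $\gamma\ge2$. Then $V_\eps(h)\to0$ in $\mu_0$-probability for all $h\in C_c$.
\end{itemize}
For $\gamma<2$ and $0\le z\in L^1(D)$, define the probability measure
\begin{equation}\label{e:pi}
\dd\pi^D_z\propto e^{-M^D(z)/\gamma}\dd P^D .
\end{equation}

\section{Comparison with the free field}\label{s:comp}

In this section $\gamma>0$ is arbitrary and $\mu$ is a solution. We derive the consequences of the sign of the interaction.

By the closed graph theorem, $f\mapsto\phi(f)$ is continuous from $\Sch$ to $L^1(\mu)$. Approximating a Schwartz function by its smooth cut-offs, we obtain from \eqref{e:DS} that
\begin{equation}\label{e:pos}
\E[\delta_kF]\ge0\qquad\text{for }0\le F\in\Cyl,\quad 0\le k\in\Sch .
\end{equation}

\subsection{The shift inequality}

\begin{lmm}\label{l:shift}
For $0\le k\in\Sch$ and measurable $F\ge0$, we have $\E[T_kF]\le\E[F]$. In particular,
\begin{equation}\label{e:root}
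\E[F\,V_\eps(x)]\le\E\big[F(\phi+\gamma\rho_\eps*G_x)\big],\qquad \E V_\eps(x)\le1 .
\end{equation}
\end{lmm}

\begin{proof}
Suppose first that $F\in\Cyl$ and that $F$ vanishes when $|\phi(Ak)|$ is large. Then $T_{sk}F\in\Cyl$, and $s\mapsto\E[T_{sk}F]$ is non-increasing by \eqref{e:group} and \eqref{e:pos}. Monotone convergence removes the support condition. Thus $F\mapsto\E[T_kF]$ is a finite measure which is bounded by $\mu$ on $\Cyl$, and hence on all measurable functions.

For \eqref{e:root}, take $k=\gamma\rho_\eps*G_x$ and note that $FV_\eps(x)=T_k\big(F(\cdot+k)\big)$.
\end{proof}

Taking $F=1$ in \eqref{e:DS} now gives $-\E\phi(Ak)\le\lambda\int k$ for $0\le k\in C_c^\infty$, and by continuity for $0\le k\in\Sch$. With $k=Gf$, this becomes
\begin{equation}\label{e:mean}
-\E\phi(f)\le\frac{2\pi\lambda}{m^2}\int f\qquad\text{for }0\le f\in\Sch .
\end{equation}

\subsection{Stochastic domination}

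\begin{prp}\label{p:dom}
Let $F=g(\phi(f_1),\dots,\phi(f_n))$, where $0\le f_i\in\Sch$ and $g$ is non-decreasing and $L_i$-Lipschitz in its $i$-th variable. Then
\begin{equation}\label{e:dom}
0\le\E_0F-\E F\le-\sum_iL_i\,\E\phi(f_i).
\end{equation}
\end{prp}

\begin{proof}
By approximation, we may assume for the first inequality that $F\in\Cyl$. Let $P_tF(\phi)$ be the mean of $F(e^{-tA}\phi+Z_t)$, where $Z_t$ is a centred Gaussian field with covariance $(1-e^{-2tA})G$. Then
\[
P_tF=g_t\big(\phi(f_1^t),\dots,\phi(f_n^t)\big),\qquad f_i^t=e^{-tA}f_i .
\]
Here $0\le f_i^t\in\Sch$, and $g_t$ is a Gaussian average of $g$, so it is non-decreasing. The backward equation of this Ornstein--Uhlenbeck semigroup is
\[
\frac{\mathrm d}{\mathrm dt}P_tF=\sum_i\delta_{f_i^t}\Big[(\partial_ig_t)\big(\phi(f_1^t),\dots,\phi(f_n^t)\big)\Big].
\]
The identity holds in $L^1(\mu)$, because $t\mapsto f_i^t$ is smooth in $\Sch$. By \eqref{e:pos}, $\E[P_tF]$ is non-decreasing in $t$. Since $m>0$, we have $f_i^t\to0$ in $\Sch$ as $t\to\infty$, and so $\E[P_tF]\to\E_0F$. This proves the first inequality.

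The second inequality is the first one applied to $\sum_iL_i\phi(f_i)-F$.
\end{proof}

For $0\le h\in C_c$, the variable $V_\eps(h)$ is a limit of Riemann sums, each of which is an increasing function of finitely many variables $\phi(\rho_\eps(\cdot-x))$. Therefore
\begin{equation}\label{e:tail}
\mu\big(V_\eps(h)>a\big)\le\mu_0\big(V_\eps(h)\ge a\big)\qquad\text{for all }a>0 .
\end{equation}

\section{Change of variables and local structure}\label{s:cov}

In this section $\gamma<2$ and $\mu$ is a solution. We construct $\nu$, prove \eqref{e:cov}, and determine the conditional law of the field in a square.

\subsection{The change of variables formula}

\begin{lmm}\label{l:nu}
There are a measurable set $\Omega\subset\Sch'$ of full measure, invariant under shifts by $C_c^\infty$, and a measurable map $\phi\mapsto\nu_\phi$ from $\Omega$ to Radon measures, such that
\begin{equation}\label{e:covar}
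\nu_{\phi+k}=e^{\gamma k}\nu_\phi\qquad\text{for all }\phi\in\Omega,\ k\in C_c^\infty .
\end{equation}
Along a subsequence of the sequence in Definition~\ref{d:sol}, $V_\eps(h)\to\nu(h)$ weakly in $L^1(\mu)$ for every $h\in C_c$. In particular,
\begin{equation}\label{e:DSnu}
\E[\delta_hF]=\E[F\,\nu(\ell h)]\qquad\text{for }F\in\Cyl,\ h\in C_c^\infty .
\end{equation}
\end{lmm}

\begin{proof}
By \eqref{e:tail} and (G1), the variables $V_\eps(h)$ are uniformly integrable for each $h\in C_c$. Take a countable subset of $C_c$ which is dense among the functions supported in any ball of integer radius. By the Dunford--Pettis theorem, there is a subsequence along which $V_\eps(h)$ converges weakly for all $h$ in this set.

By Mazur's lemma, we can form finite convex combinations $\widetilde V_n$ of the $V_\eps$ with $\eps\le1/n$, with deterministic coefficients, such that $\widetilde V_n(h)$ converges almost surely to the weak limit for all these $h$ simultaneously. Let $\Omega$ be the set on which the measures $\widetilde V_n$ converge vaguely, and let $\nu$ be the limit. Then $\mu(\Omega)=1$, and weak convergence extends to all $h\in C_c$ by \eqref{e:root}.

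A shift by $k$ multiplies $V_\eps$ by $e^{\gamma\rho_\eps*k}$, which converges uniformly to $e^{\gamma k}$. Hence $\Omega$ is invariant and \eqref{e:covar} holds.
\end{proof}

\begin{prp}\label{p:cov}
The change of variables formula \eqref{e:cov} holds.
\end{prp}

\begin{proof}
Let $k\ne0$, choose $f\in\Sch$ with $\la k,f\ra=1$, and write $\phi=tk+\psi$ with $t=\phi(f)$. Then $\psi\in\Omega$ almost surely. By \eqref{e:covar},
\[
\phi(Ak)+\nu_\phi(\ell k)=\beta_\psi(t):=\psi(Ak)+t\la k,Ak\ra+\nu_\psi\big(\ell ke^{\gamma tk}\big),
\]
which is smooth in $t$.

Apply \eqref{e:DSnu} with $h=k$ and $F=a(t)b(\psi)$, where $b\in\Cyl$ and $a$ runs through a countable dense subset of $C_c^\infty(\R)$. It follows that, for almost every $\psi$, the conditional law $p_\psi$ of $t$ satisfies $p_\psi'=-\beta_\psi p_\psi$ in the sense of distributions. Hence
\[
p_\psi(\mathrm dt)\propto\exp\Big\{-t\psi(Ak)-\frac{t^2}2\la k,Ak\ra-\frac1\gamma\nu_\psi\big(\ell(e^{\gamma tk}-1)\big)\Big\}\dd t .
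\]
Substituting $t\mapsto t+1$ in the conditional expectation of $T_kF$ and using \eqref{e:covar} gives \eqref{e:cov}.
\end{proof}

\subsection{Removing the interaction}

Reweighting by $e^{\nu(\ell\chi)/\gamma}$ formally changes the activity from $\ell$ to $\ell(1-\chi)$. As long as the new activity is non-negative, the one-point bound in \eqref{e:root} should survive. This gives a differential inequality for the total mass.

\begin{prp}\label{p:mass}
If $\chi\colon\R^2\to[0,1]$ is measurable and has bounded support, then
\begin{equation}\label{e:mass}
\E\exp\Big\{\frac1\gamma\nu(\ell\chi)\Big\}\le\exp\Big\{\frac1\gamma\int\ell\chi\Big\}.
\end{equation}
Consequently, for every $k\in\Sch$,
\begin{equation}\label{e:laplace}
\E\,e^{\phi(Ak)}\le\exp\Big\{\frac12\la k,Ak\ra+\lambda\int k_-\Big\}.
\end{equation}
\end{prp}

\begin{proof}
Let $W=\nu(\ell\chi)/\gamma$. For $N>0$ and $s\in[0,1]$, consider the bounded weight $\Psi_s=e^{s\min(W,N)}$. If $0\le k\in C_c^\infty$, then \eqref{e:covar} and $\chi\le1$ give
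\[
\Psi_s(\phi+k)\le\Psi_s(\phi)\exp\Big\{\frac1\gamma\nu_\phi\big(\ell(e^{\gamma k}-1)\big)\Big\}.
\]
Applying \eqref{e:cov} with $F=\Psi_s(\cdot+k)$, we obtain
\[
\E\Big[\Psi_s\,e^{\phi(Ak)-\frac12\la k,Ak\ra}\Big]\le\E\Psi_s .
\]
By Fatou's lemma this extends to $0\le k\in\Sch$. The choice $k=\gamma\rho_\eps*G_x$ gives $\E[\Psi_sV_\eps(x)]\le\E\Psi_s$.

Since $\Psi_s$ is bounded, we can pass to the weak limit in Lemma~\ref{l:nu}. Thus the measure $\E[\Psi_s\nu(\cdot)]$ is at most $\E\Psi_s$ times Lebesgue measure, and
\[
\frac{\mathrm d}{\mathrm ds}\E\Psi_s\le\E[\Psi_sW]\le\Big(\frac1\gamma\int\ell\chi\Big)\E\Psi_s .
\]
Integrating over $s\in[0,1]$ and letting $N\to\infty$ proves \eqref{e:mass}.

For $k\in C_c^\infty$, use \eqref{e:cov} with $F=1$, and then \eqref{e:mass} with $\chi=\max(1-e^{\gamma k},0)\le\gamma k_-$. This gives \eqref{e:laplace}. Fatou's lemma extends it to $k\in\Sch$.
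\end{proof}

\subsection{The conditional law in a square}

\begin{prp}\label{p:local}
Let $D$ be an open square. Under $\mu$ there is a decomposition $\phi=X+\hh$ in which $\hh$ is smooth in $D$ and satisfies $A\hh=0$ there. It has the following properties.
\begin{enumerate}
\item We have $\mu\le e^{\lambda|D|/\gamma}\widehat\mu$ for a probability measure $\widehat\mu$ under which $X$ has law $P^D$ and is independent of $\hh$.
\item For $y\in D$ and $t\in\R$,
\begin{equation}\label{e:harm}
\E\,e^{t\hh(y)}\le\exp\Big\{\frac{t^2}2\sigma_D^2(y)+\lambda t_-\int(G-G_D)(y,w)\dd w\Big\}.
\end{equation}
\item For $h\in C_c(D)$, as $\eps\to0$,
\begin{equation}\label{e:ident}
V_\eps(h)\longrightarrow\nu(h)=M^D\big(he^{\gamma\hh-\gamma^2\sigma_D^2/2}\big)\qquad\text{in }L^1(\mu),
\end{equation}
where $M^D$ is the chaos of $X$.
\item Given $\hh$, the field $X$ has law $\pi^D_z$ with $z=\ell e^{\gamma\hh-\gamma^2\sigma_D^2/2}$.
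\end{enumerate}
\end{prp}

\begin{proof}
Let $W=\nu(\ell1_D)/\gamma$ and $\widehat\mu=e^W\mu/\E e^W$. By Proposition~\ref{p:mass}, this is a probability measure, it is equivalent to $\mu$, and it satisfies the bound in the first item.

For $k\in C_c^\infty(D)$, the increment $W(\phi+k)-W(\phi)$ cancels the exponent in \eqref{e:cov}. Hence $\widehat\E[T_kF]=\widehat\E[F]$. In particular, if $B\ge0$ is invariant under all shifts by $C_c^\infty(D)$, then
\[
\widehat\E\big[B\,e^{\phi(Ak)}\big]=e^{\frac12\la k,Ak\ra}\,\widehat\E[B].
\]
So under $\widehat\mu$ the variables $\phi(Ak)$, $k\in C_c^\infty(D)$, form a centred Gaussian family with covariance $\la k,Ak'\ra$, independent of the invariant $\sigma$-algebra.

For $f\in\Sch$, choose $u_n\in C_c^\infty(D)$ converging to $G_Df$ in $H^1_0(D)$ so fast that $\phi(Au_n)$ converges almost surely. Call the limit $X(f)$. These variables define a field of law $P^D$ under $\widehat\mu$. Put $\hh=\phi-X$.

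A shift by $k\in C_c^\infty(D)$ changes $\phi(f-Au_n)$ by $\la k,f\ra-\la k,Au_n\ra$, which tends to zero. Therefore $\hh(f)$ has a shift-invariant version, and $\hh$ is independent of $X$ under $\widehat\mu$. Also $\hh(Ak)=0$ for $k\in C_c^\infty(D)$, so $\hh$ is smooth in $D$ by Weyl's lemma. This proves the first item.

Next, fix $y\in D$. By the mean value property, there is a function $0\le f\in C_c^\infty(D)$, radial about $y$, such that $\la u,f\ra=u(y)$ whenever $Au=0$ in $D$. Put $k_n=Gf-u_n$. Then $\phi(Ak_n)\to\hh(y)$ almost surely, and $k_n$ converges in $H^1\cap L^1$ to $(G-G_D)(y,\cdot)\ge0$. Moreover $\la k_n,Ak_n\ra\to\sigma_D^2(y)$. Applying \eqref{e:laplace} to $tk_n$ and using Fatou's lemma proves \eqref{e:harm}.

For $h\in C_c(D)$ and small $\eps$,
\begin{equation}\label{e:split}
V_\eps(h)=V_\eps^D\Big(h\exp\Big\{\gamma\rho_\eps*\hh-\frac{\gamma^2}2(c_\eps-c_\eps^D)\Big\}\Big).
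\end{equation}
The test function on the right converges uniformly to $he^{\gamma\hh-\gamma^2\sigma_D^2/2}$. By (G1) and independence, $V_\eps(h)$ converges in $\widehat\mu$-probability to the right-hand side of \eqref{e:ident}. By uniform integrability it converges in $L^1(\mu)$, and the limit must be $\nu(h)$.

Finally, \eqref{e:harm} gives $\E z\le\lambda$, so $z\in L^1(D)$ almost surely. We have shown that $W=M^D(z)/\gamma$. Since $\mu\propto e^{-W}\widehat\mu$, the last item follows.
\end{proof}

\section{Uniqueness and existence}\label{s:unique}

In this section $\gamma<2$. We prove the first part of Theorem~\ref{t:main} together with Theorem~\ref{t:prop}. We need the following estimate, which is proved in Appendix~\ref{s:app}.

\begin{lmm}\label{l:act}
Let $F=g(\phi(f_1),\dots,\phi(f_n))\in\Cyl$, with $0\le f_i\in C_c^\infty(D)$ and $|\partial_ig|\le L_i$. Put $f=\sum_iL_if_i$. Then, for non-negative $z,z'\in L^1(D)$,
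\[
\big|\pi^D_z(F)-\pi^D_{z'}(F)\big|\le\int_D|z-z'|\,G_Df\dd y .
\]
\end{lmm}

\subsection{Uniqueness}

Let $\mu$ be a solution, and let $F$ and $f$ be as in Lemma~\ref{l:act}. For every sufficiently large square $D$, Proposition~\ref{p:local} and Lemma~\ref{l:act} give
\begin{equation}\label{e:boundary}
\big|\E F-\pi_\ell^D(F)\big|\le\int f(y)\,\E|\hh(y)|\dd y+\int_DGf(y)\,\E|z(y)-\ell(y)|\dd y .
\end{equation}
The first term accounts for replacing $F(X+\hh)$ by $F(X)$, and the second for replacing $\pi^D_z$ by $\pi^D_\ell$.

Let $D$ increase to $\R^2$. For each $t$, the right-hand side of \eqref{e:harm} tends to one, locally uniformly in $y$. Hence $\E|\hh(y)|$ and $\E|z(y)-\ell(y)|$ tend to zero locally uniformly. We also have $\E|z(y)-\ell(y)|\le2\lambda$ throughout $D$, and $Gf$ is integrable. By dominated convergence,
\[
\E F=\lim_{D\uparrow\R^2}\pi^D_\ell(F).
\]
The right-hand side does not depend on $\mu$, and the functions $F$ under consideration determine a probability measure on $\Sch'$. This proves uniqueness. Together with Propositions~\ref{p:cov} and~\ref{p:local}, it also proves Theorem~\ref{t:prop} for any solution. \qed

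\subsection{Existence}

The convergence in \eqref{e:ident} is uniform, in the following sense.

\begin{lmm}\label{l:unif}
For $h\in C_c$, we have $\E|V_\eps(h)-\nu(h)|\to0$ uniformly over all solutions whose activities are bounded by $\lambda$.
\end{lmm}

\begin{proof}
Fix a square $D$ and a compact neighbourhood $K\subset D$ of the support of $h$. By \eqref{e:harm} and interior estimates for $A\hh=0$, the event
\[
E_N=\{\|\hh\|_{C^1(K)}\le N\}
\]
has probability at least $1-C/N$, with $C$ independent of the solution. The uniform integrability given by \eqref{e:tail} is also independent of the solution. So the contribution of the complement of $E_N$ is uniformly small when $N$ is large.

On $E_N$, bound $\mu$ by $e^{\lambda|D|/\gamma}\widehat\mu$ and condition on $\hh$. The test functions in \eqref{e:split} converge uniformly over $E_N$, and their limits lie in a compact subset of $C(K)$. The maps $u\mapsto V^D_\eps(u)$ from $C(K)$ to $L^1(P^D)$ are uniformly bounded, so the convergence in (G1) is uniform on that compact set.
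\end{proof}

Let $\ell_R$ be $\ell$ multiplied by a continuous cut-off with values in $[0,1]$, which has compact support and equals one on the ball of radius $R$. Define
\[
\dd\mu_R\propto e^{-M(\ell_R)/\gamma}\dd\mu_0 .
\]
The density is bounded, and its derivative in the direction $h$ is $-M(\ell_Rh)$ times the density. Gaussian integration by parts and (G1) show that $\mu_R$ is a solution with activity $\ell_R$.

By \eqref{e:laplace}, the characteristic functionals of the $\mu_R$ are equicontinuous on $\Sch$. By Minlos' theorem, a subsequence converges in finite-dimensional distributions to a measure $\mu$ on $\Sch'$, which also satisfies \eqref{e:laplace}. For $F\in\Cyl$, $h\in C_c^\infty$ and large $R$, equation \eqref{e:DSnu} and Lemma~\ref{l:unif} give
\[
\big|\E_{\mu_R}[\delta_hF]-\E_{\mu_R}[FV_\eps(\ell h)]\big|\le\|F\|_\infty\,\omega(\eps),
\]
where $\omega(\eps)\to0$ does not depend on $R$.

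For fixed $\eps$, both expectations converge along the subsequence. Indeed, \eqref{e:laplace} gives uniform integrability, and it allows $V_\eps(\ell h)$ to be approximated by Riemann sums uniformly in $R$. The same bound therefore holds for $\mu$, so $\mu$ is a solution with activity $\ell$. \qed

\section{Non-existence for $\gamma\ge2$}\label{s:super}

In this section we prove the second part of Theorem~\ref{t:main}. Suppose that $\gamma\ge2$ and that $\mu$ is a solution. Fix $0\le h\in C_c^\infty$ and consider the positive functional
\[
\Lambda(F)=\E[\delta_hF]=\lim_{\eps\to0}\E[FV_\eps(\ell h)],\qquad F\in\Cyl .
\]
We bound $\Lambda$ in terms of two finite measures, which turn out to be mutually singular:
\[
\alpha(F)=\E F(\phi+h),\qquad
\beta(F)=\int\ell(x)h(x)\,\E F(\phi+\gamma G_x)\dd x .
\]

\begin{lmm}\label{l:two}
For $0\le F\in\Cyl$, we have $\Lambda(F)\le\beta(F)$. If $F$ also vanishes when $|\phi(Ah)|>R$, then $\Lambda(F)\le C_R\,\alpha(F)$, where $C_R$ does not depend on $F$.
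\end{lmm}

\begin{proof}
The first bound follows from \eqref{e:root}, since $\rho_\eps*G_x\to G_x$ in $\Sch'$.

For the second, let $s\in[0,1]$, and apply Lemma~\ref{l:shift} with $k=sh$ to the function $(T_{-sh}F)V_\eps(\ell h)$. A shift by $-sh$ multiplies $V_\eps$ by a factor that is at least $e^{-\gamma\|h\|_\infty}$. Letting $\eps\to0$ gives
\[
e^{-\gamma\|h\|_\infty}\Lambda(F)\le\Lambda(T_{-sh}F)=\frac{\mathrm d}{\mathrm ds}\E[T_{-sh}F],
\]
where we used \eqref{e:group}. Integrating over $s$, we find $\Lambda(F)\le e^{\gamma\|h\|_\infty}\E[T_{-h}F]$. The exponential factor in $T_{-h}F$ is bounded in terms of $R$ and $h$ on the set where $F(\phi+h)\ne0$.
\end{proof}

\begin{lmm}\label{l:sing}
The measures $\alpha$ and $\beta$ are mutually singular.
\end{lmm}

\begin{proof}
Let $0\le h'\in C_c$ equal one near the support of $h$. By (G2) and \eqref{e:tail}, $V_\eps(h')\to0$ in $\mu$-probability. Choose $\eps_j\to0$ so fast that $l_j=\log(1/\eps_j)$ satisfies $l_{j+1}\ge4l_j\ge4$, and that the event
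\[
E=\{V_{\eps_j}(h')\to0\}
\]
has $\mu$-probability one. This event is invariant under the shift by $h$, so it carries $\alpha$.

Fix $x$ in the support of $h$, and let $f_j=(\rho_{\eps_j}*\rho_{\eps_j})(\cdot-x)$. Both $c_{\eps_j}$ and $\la G_x,f_j\ra$ equal $l_j+O(1)$. Jensen's inequality with the weight $\rho_{\eps_j}(\cdot-x)$ gives, for large $j$,
\begin{equation}\label{e:thick}
V_{\eps_j}(h')(\phi+\gamma G_x)\ge c\exp\Big\{\Big(\frac{\gamma^2}2-2\Big)l_j+\gamma\phi(f_j)\Big\}\ge c\,e^{\gamma\phi(f_j)} .
\end{equation}

Under $\mu_0$, the Gaussian variables $\phi(f_j)/\sqrt{l_j}$ have variances tending to one and correlations $O(2^{-|i-j|})$. By a second moment estimate, almost surely infinitely many of them exceed one. Apply \eqref{e:dom} and \eqref{e:mean} to
\[
F=\min\Big\{1,\ \max_{J\le j\le J'}\frac{\max(\phi(f_j),0)}{\sqrt{l_j}}\Big\},
\]
and let $J'\to\infty$. This yields
\[
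\mu\big(\phi(f_j)>0\text{ for some }j\ge J\big)\ge1-C\sum_{j\ge J}l_j^{-1/2}.
\]
Hence $\mu$-almost surely $\phi(f_j)>0$ for infinitely many $j$. By \eqref{e:thick}, $\phi+\gamma G_x\notin E$ almost surely. Thus $\beta(E)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}, second part]
By Lemma~\ref{l:sing}, there are $F_n\in\Cyl$ with values in $[0,1]$ such that $\alpha(F_n)\to0$ and $\beta(1-F_n)\to0$. Let $\vartheta\in C_c^\infty(-1,1)$ take values in $[0,1]$ and equal one near zero, and put $\vartheta_R=\vartheta(\phi(Ah)/R)$. By Lemma~\ref{l:two},
\[
0\le\Lambda(\vartheta_R)\le\Lambda(\vartheta_RF_n)+\Lambda(1-F_n)\le C_R\,\alpha(F_n)+\beta(1-F_n)\longrightarrow0 .
\]
So $\E[\delta_h\vartheta_R]=0$ for all $R$. Letting $R\to\infty$ gives $\E\phi(Ah)=0$.

This holds for every $0\le h\in C_c^\infty$. By linearity and continuity, $\E\phi(f)=0$ for all $f\in\Sch$, and then \eqref{e:dom} forces $\mu=\mu_0$. But $\E_0V_\eps(x)=1$, so \eqref{e:DS} with $F=1$ gives $\int\ell h=0$ for all $h$. Hence $\ell\equiv0$.
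\end{proof}

\appendix

\section{Dependence on the activity: Proof of Lemma~\ref{l:act}}\label{s:app}

We prove the estimate on a lattice and then pass to the limit.

\paragraph{Step 1. The lattice estimate.}
Divide each side of $D$ into $N$ parts of length $a$. Let $A_N$ be the finite difference version of $A$ with Dirichlet boundary condition. Let $X_N$ be the Gaussian lattice field with covariance $G_N=A_N^{-1}$, relative to the inner product $a^2\sum_y$. We identify test functions with their averages over lattice cells, and set
\[
V_y=e^{\gamma X_N(y)-\gamma^2G_N(y,y)/2},\qquad M_N(z)=a^2\sum_yz(y)V_y .
\]
Define $\pi_z$ by reweighting the law of $X_N$ with $e^{-M_N(z)/\gamma}$.

The off-diagonal entries of $A_N$ are non-positive, and the interaction is a sum of single-site terms. So the density of $\pi_z$ is log-supermodular. By the FKG inequality \cite{KR}, increasing square-integrable functions are non-negatively correlated under $\pi_z$. The same inequality for $z=0$ gives $\pi_z(V_y)\le1$.

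Let $u=G_Nf\ge0$. Integration by parts gives
\[
\pi_z\big(X_N(f)H\big)=\pi_z(\partial_uH)-\pi_z\big(HM_N(zu)\big).
\]
Taking $H=V_y$ and $H=1$, we obtain
\[
\Cov_z\big(X_N(f),V_y\big)=\gamma u(y)\,\pi_z(V_y)-\Cov_z\big(V_y,M_N(zu)\big)\le\gamma u(y).
\]
Both functions $X_N(f)\pm F$ are increasing, so $|\Cov_z(F,V_y)|\le\gamma u(y)$. Along $z_t=z+t(z'-z)$, we have
\[
\frac{\mathrm d}{\mathrm dt}\pi_{z_t}(F)=-\frac1\gamma\Cov_{z_t}\big(F,M_N(z'-z)\big).
\]
Integrating over $t\in[0,1]$ yields
\begin{equation}\label{e:lattice}
|\pi_z(F)-\pi_{z'}(F)|\le a^2\sum_y|z(y)-z'(y)|\,G_Nf(y).
\end{equation}

\paragraph{Step 2. The continuum limit.}
The eigenfunctions of $A_N$ are the restrictions of the products of sines that diagonalise $A$ in $D$. Couple $X_N$ with a field $X$ of law $P^D$ by using the same standard Gaussian coefficient for each such product, and extend $X_N$ to be constant on cells.

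Each lattice eigenvalue converges to its continuum counterpart and is bounded below by a constant multiple of it. It follows that $X_N(f)\to X(f)$ in $L^2$ for $f\in L^2(D)$, and that $G_N\to G_D$ in $L^2(D\times D)$. The standard estimate for the random walk Green function gives
\[
G_N(x,y)\le\log\frac1{\max(|x-y|,a)}+C_D .
\]
By Kahane's convexity inequality \cite{K} and (G1), the total masses $M_N(1)$ are therefore uniformly integrable for $\gamma<2$.

We now use Shamov's approximation theorem \cite{Sh}. It concerns Gaussian fields built from a common Gaussian vector, and chaos measures with a common mean. Suppose that the total masses are uniformly integrable, that the shift of the field produced by each fixed Cameron--Martin vector converges in measure, and that the covariance kernels converge in measure. Then the chaos measures converge in $L^1$, against bounded test functions, to the chaos of the limiting field.

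These conditions hold here, so $M_N(z)\to M^D(z)$ in $L^1$ for bounded $z$. We can thus pass to the limit in \eqref{e:lattice} when $z$ and $z'$ are bounded. Both sides of the resulting inequality are continuous in $z,z'\in L^1(D)$, because the mean of $M^D$ is Lebesgue measure and $G_Df$ is bounded. This proves the lemma. \qed

\end{document}
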